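\documentclass[aps,prd,preprint,amsfonts,amssymb,amsmath,nofootinbib]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Symmetry breaking and Goldstone modes in non-Hermitian field theories beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non-perturbative Goldstone theorem for lattice scalar theories in which an interacting multiplet mixes with free multiplets through a non-Hermitian mass matrix. The theorem is an explicit lower bound on the exact propagator in every broken direction. It holds for any compact symmetry group and assumes neither real energies nor a complete set of eigenstates. We then prove that the symmetry is indeed broken, at weak coupling in four or more dimensions, in two $\mathcal{PT}$-symmetric theories. The first is the two-field model of Alexandre, Ellis, Millington and Seynaeve with a light radial mode, whose potential we modify at large field without changing any order of perturbation theory. The second has three fields and an exactly quartic potential, and its tree-level masses may be real, complex or at an exceptional point. In both theories the integrated Goldstone propagator is bounded above and below by that of a simple massless pole. We also show that the double pole found at tree level at the zero exceptional point cannot occur in the exact four-dimensional theory.
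\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian need not be Hermitian to have real energies~\cite{BB}, and many field theories have now been studied in which Hermiticity is replaced by an antilinear symmetry such as $\mathcal{PT}$. Any use of these theories in particle physics depends on whether they admit spontaneous symmetry breaking and obey the Goldstone theorem~\cite{GSW}.

Alexandre, Ellis, Millington and Seynaeve~\cite{AEMS} extended the theorem to the phase of unbroken $\mathcal{PT}$ symmetry, by inserting a complete set of states in the commutator of a conserved current with the field. They checked the result at tree level and one loop for two complex scalars with anti-Hermitian mass mixing. Mannheim~\cite{Mannheim} treated complex masses and Jordan blocks, and found a point in parameter space at which the Goldstone boson has zero norm. Fring and Taira~\cite{FT1,FT2} called this the zero exceptional point, and included more fields and non-Abelian groups. Gauged models were studied in Refs.~\cite{Mannheim,AEMS2,AEMS3}, with differing conclusions at that point, and the classical phase diagram was mapped in Ref.~\cite{Begun}.

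These works either postulate an operator framework with a symmetry-breaking vacuum, or expand about a classical solution. To our knowledge, none of these models has been shown to possess such a vacuum beyond perturbation theory. The usual tools do not apply directly. The Euclidean weight is complex, and the propagator has a negative residue, so the reflection positivity used in Ref.~\cite{FSS} is lacking. Ogilvie and collaborators~\cite{Ogilvie1,Ogilvie2} showed how to obtain a positive weight in similar models. However, that weight contains competing interactions, which can produce patterned phases and which violate the hypotheses of the standard correlation inequalities.

In this paper we work with the lattice path integral and obtain two results. Theorem 1 is a Goldstone theorem for the exact propagator. It holds at any coupling, in every $\mathcal{PT}$ regime and for any compact group, and applies in particular to the quartic model of Ref.~\cite{AEMS}. Theorem 2 establishes, in two examples, what was previously assumed: a symmetry-breaking vacuum exists, it approaches the classical one at weak coupling, and its massless singularity has the strength of a simple pole. The main new observation is that the free propagator at an exceptional point is positive in position space. Taking it as the reference covariance turns the interacting non-Hermitian theory into a ferromagnet for an auxiliary field.

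The paper is arranged as follows. Section~\ref{sec:model} introduces the models. Section~\ref{sec:path} defines their path integrals and constructs the ferromagnetic representation. Section~\ref{sec:gold} proves the two theorems and discusses the zero exceptional point. Section~\ref{sec:sum} lists what remains open, and the Appendix contains the estimates for the auxiliary ferromagnet.

\section{Complex scalar models}
\label{sec:model}

The model of Ref.~\cite{AEMS} is
\be\label{L2}
\mathcal{L}=\partial_\nu\phi_1^\star\partial^\nu\phi_1+\partial_\nu\phi_2^\star\partial^\nu\phi_2-m_2^2|\phi_2|^2-\mu^2(\phi_1^\star\phi_2-\phi_2^\star\phi_1)-U(\phi_1)\,,
\ee
with $U$ equal to
\be
U_4(\phi)=-m_1^2|\phi|^2+\frac g4|\phi|^4\,.
\ee
We take $m_2^2,\mu^2>0$ and write $s=\mu^2/m_2^2$. The theory is $\mathcal{PT}$ symmetric, with $\phi_2$ a pseudoscalar, and is invariant under a common phase rotation of the two fields. For $m_1^2m_2^2>\mu^4$ it has the classical vacuum
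\be
\phi_1=v\,,\qquad \phi_2=sv\,,\qquad gv^2=2\big(m_1^2-\mu^4/m_2^2\big)\,.
\ee
The angular fluctuations have squared masses $0$ and $m_2^2(1-s^2)$, which coalesce at the zero exceptional point $s=1$. The radial fluctuations have the mass matrix
\be
\begin{pmatrix}M_R^2&\mu^2\\-\mu^2&m_2^2\end{pmatrix},\qquad M_R^2=2m_1^2-\frac{3\mu^4}{m_2^2}\,,
\ee
whose eigenvalues are real and distinct when $|M_R^2-m_2^2|>2\mu^2$. There are therefore two regions with real masses. Our existence proof covers the whole of the one with a light radial mode,
\be\label{region}
0<s<1\,,\qquad m_1^2m_2^2>\mu^4\,,\qquad M_R^2<m_2^2-2\mu^2\,,
\ee
which is non-empty for every $s\in(0,1)$.

In our second model the self-interaction belongs to a third field:
\be\label{L3}
\mathcal{L}'=\mathcal{L}\big|_{U=a|\phi_1|^2}+\partial_\nu\phi_0^\star\partial^\nu\phi_0+m_0^2|\phi_0|^2-\frac g4|\phi_0|^4+\lambda(\phi_0^\star\phi_1+\phi_1^\star\phi_0)\,.
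\ee
Here $m_0^2$ and $\lambda\neq0$ are real, and $0<a\le m_2^2-2\mu^2$. This resembles the three-field chain of Ref.~\cite{FT1}, except that one of the two mixings is Hermitian. Its classical vacuum breaks the symmetry, with $\phi_0=v$, whenever
\be\label{region3}
gv^2=2\Big(m_0^2+\frac{\lambda^2}{a+\mu^4/m_2^2}\Big)>0\,.
\ee

All three $\mathcal{PT}$ regimes occur within this range. To see this, put $\bar m^2=m_2^2-\mu^2$ and $a=m_2^2-2\mu^2$, and choose $m_0^2$ so that $\frac32gv^2-m_0^2=\bar m^2$. Condition \eqref{region3} then reads $\lambda^2<\bar m^6/m_2^2$. The radial squared masses are $\bar m^2-w$, where
\be
w^3=\lambda^2(w+\mu^2)\,.
\ee
They are all real for $4\lambda^2>27\mu^4$, include a complex pair for $4\lambda^2<27\mu^4$, and form a Jordan block in between. For $s<1/4$ each case is compatible with Eq.~\eqref{region3}.

\section{Path-integral formulation}
\label{sec:path}

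\subsection{Integrating out the free fields}

We use a periodic lattice of unit spacing with $V=L^d$ sites. The lattice Laplacian $-\Delta$ has eigenvalues $\hat p^2=\sum_i4\sin^2(p_i/2)$. For complex vectors we write $u\cdot w={\rm Re}\,u^\dagger w$. A kernel is denoted by $K_x$ in position space and $K(p)$ in momentum space, and kernels on $\mathbb{Z}^d$ are periodised on the finite lattice. The letters $c$ and $C$ denote positive constants that may change from line to line.

Both models belong to the following class. An interacting multiplet $\phi\in\mathbb{C}^N$ and free multiplets $\chi=(\chi_1,\dots,\chi_n)$ carry the same unitary representation of a compact Lie group $\mathcal{G}$, and
\be
S=\sum_x\Big[\phi^\dagger(-\Delta)\phi+\chi^\dagger(-\Delta+\mathsf M)\chi+\phi^\dagger\mathsf u^{\mathsf T}\chi+\chi^\dagger\mathsf w\,\phi+U(\phi)-2h\cdot\phi\Big]\,.
\ee
The potential $U$ is continuous and $\mathcal G$-invariant, and $h$ is a constant source. The flavour vectors $\mathsf u,\mathsf w$ and the flavour matrix $\mathsf M$ are real. The symmetric part of $\mathsf M$ is positive definite. The action is non-Hermitian when $\mathsf u\ne\mathsf w$ or $\mathsf M\neq\mathsf M^{\mathsf T}$. In Eqs.~\eqref{L2} and \eqref{L3}, $\phi$ is $\phi_1$ and $\phi_0$ respectively.

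We define the path integral by performing the convergent integral over $\chi$ first, as in Ref.~\cite{Ogilvie2}. Up to a non-zero constant this leaves $e^{-S_{\rm eff}}$, where
\be\label{Seff}
S_{\rm eff}=\sum_{x,y}K_{x-y}\,\phi_x\cdot\phi_y+\sum_x\big[U(\phi_x)-2h\cdot\phi_x\big]\,,\qquad K(p)=\hat p^2-\mathsf u^{\mathsf T}(\hat p^2+\mathsf M)^{-1}\mathsf w\,.
\ee
Since $K(p)$ is real, even and analytic, $K_x$ is real, even and exponentially decaying. The weight is therefore positive. We assume the stability condition
\be\label{stab}
\big(\min_pK(p)\big)|\phi|^2+U(\phi)\ge c|\phi|^2-C\,,
\ee
which holds for the quartic potentials above.

Stability bounds the second moment uniformly in $L$ and in $|h|\le1$. Indeed, Jensen's inequality and translation invariance give
\be\label{moment}
\tfrac c2V\la|\phi_x|^2\ra\le\ln\Big\la e^{\frac c2\sum_x|\phi_x|^2}\Big\ra\le CV\,.
\ee
In the last step we bound the numerator using Eq.~\eqref{stab}, and the denominator by restricting it to $|\phi_x|\le1$. By a \emph{vacuum} we mean a limit of the one- and two-point functions, first as $L\to\infty$ and then as $h\to0$. Such limits exist along subsequences by Eq.~\eqref{moment}.

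\subsection{A ferromagnetic representation}

For the two-field model,
\be\label{K2}
K(p)=\hat p^2+\frac{\mu^4}{\hat p^2+m_2^2}\,.
\ee
The second term favours anti-alignment at all distances. Nevertheless, if $s<1$ and $a_0=m_2^2-2\mu^2$, then
\be\label{G}
G(p)\equiv\frac1{K(p)+a_0}=\frac1{\hat p^2+\bar m^2}+\frac{\mu^2}{(\hat p^2+\bar m^2)^2}\,.
\ee
This is the $\phi_1$ propagator of the free theory at its exceptional point. The kernel of $(-\Delta+\bar m^2)^{-1}$ is a sum over random walks with positive weights, so
\be
G_x>0\quad\text{for all }x\,.
\ee

Now let $\nu$ be a positive, rotation-invariant measure of compact support on $\mathbb C$, and consider the potential
\be\label{Unu}
U(\phi)=a_0|\phi|^2-\ln\int\nu({\rm d}\psi)\,e^{2\psi\cdot\phi}\,.
\ee
It satisfies Eq.~\eqref{stab}, because $K+a_0>0$ and the logarithm grows at most linearly. Introduce a variable $\psi_x$ at each site and take $h$ real. The integral over $\phi$ is then Gaussian; this is a Hubbard--Stratonovich transformation in reverse. It gives
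\be\label{HS}
\phi=G(\psi+h)+\zeta\,,
\ee
where $\zeta$ is an independent complex Gaussian field of covariance $G$, and $\psi$ has the weight
\be\label{psiweight}
\exp\Big[\sum_{x,y}G_{x-y}\,\psi_x\cdot\psi_y+2hG(0)\sum_x{\rm Re}\,\psi_x\Big]\prod_x\nu({\rm d}\psi_x)\,.
\ee
All the couplings in this weight are ferromagnetic.

The three-field model is already ferromagnetic in $\phi_0$. There $K=\hat p^2-\lambda^2G^{(a)}$, with
\be\label{Ga}
G^{(a)}=\frac1{G^{-1}-(a_0-a)}=\sum_{k\ge0}(a_0-a)^kG^{k+1}\,.
\ee
The series converges because $1/G(0)=a_0+\mu^4/m_2^2>a_0-a$, and it shows that $G^{(a)}_x>0$.

\subsection{Matching the quartic potential}
\label{sec:match}

We now show that, in the region \eqref{region} and for small $g$, there is a potential $U_g$ of the form \eqref{Unu} such that
\be\label{match}
\big|\partial^k(U_g-U_4)(\phi)\big|\le C_k\,e^{-c/g}\qquad\text{for }|\phi|\le(1+\epsilon)v\,,\quad k=0,1,2,\dots\,,
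\ee
with $\epsilon>0$ independent of $g$. Thus $U_g$ reproduces the entire Mexican hat, and it has the same loop expansion about the vacuum as $U_4$.

Regard $\phi$ and $\psi$ as vectors in $\mathbb R^2$, and set $y=\sqrt g\,\phi$ and $\eta=\sqrt g\,\psi$. Define
\be
F(\phi)=e^{a_0|\phi|^2-U_4(\phi)}=e^{f(y)/g}\,,\qquad f(y)=b\,y^2-\tfrac14y^4\,,\qquad b=a_0+m_1^2\,.
\ee
The last inequality in Eq.~\eqref{region} says precisely that $y_*=\sqrt g\,v$ obeys $y_*^2<2b/3$. Fix $y_*<y_1<y_2<\sqrt{2b/3}$. On the disc $|y|\le y_2$, the Hessian $f''$ lies between $2b-3y_2^2>0$ and $2b$.

Continue $F$ analytically in both components of $\phi$. Expanding the exponent gives
\be\label{vertical}
|F(\phi+i\xi)|\le F(\phi)\exp\big[-(b-\tfrac32y^2)\,\xi^2-\tfrac g4\xi^4\big]\,.
\ee
By Cauchy's theorem, the function
\be\label{nu}
\nu(\psi)=\frac1{\pi^2}\int{\rm d}^2\xi\;F(\phi+i\xi)\,e^{-2\psi\cdot(\phi+i\xi)}
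\ee
is therefore independent of $\phi$. It is real and rotation invariant, and Fourier inversion gives $\int{\rm d}^2\psi\,\nu(\psi)e^{2\psi\cdot\phi}=F(\phi)$.

For $|\eta|\le\eta_{\max}\equiv f'(y_2)/2$, choose $\phi$ in Eq.~\eqref{nu} at the saddle point $\nabla f(y)=2\eta$. Dominated convergence, with the bound \eqref{vertical}, yields
\be\label{W}
\nu(\psi)=e^{-W(\eta)/g}\Big(\frac{2}{\pi\sqrt{\det f''(y)}}+o(1)\Big)\,,\qquad W(\eta)=2\eta\cdot y-f(y)\,,
\ee
uniformly as $g\to0$. Hence $\nu$ is positive on this disc. We define $U_g$ by Eq.~\eqref{Unu}, with the density $\nu$ restricted to $|\eta|\le\eta_{\max}$.

It remains to bound the part that was discarded. Let $|y|\le y_1$ and $\eta_y=\nabla f(y)/2$. For $|\eta|>\eta_{\max}$ we have $|\eta-\eta_y|\ge r_0\equiv[f'(y_2)-f'(y_1)]/2$. Evaluate Eq.~\eqref{nu} at the point obtained by moving $y$ a distance $t=\min(y_2-y_1,r_0/b)$ in the direction of $\eta-\eta_y$. Using Eq.~\eqref{vertical} and $f''\le2b$, we find
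\be
\frac{|\nu(\psi)|\,e^{2\psi\cdot\phi}}{F(\phi)}\le C\,e^{(bt^2-2t|\eta-\eta_y|)/g}\le C\,e^{-t|\eta-\eta_y|/g}\,.
\ee
The integral over the discarded region is thus $O(e^{-tr_0/g})$ relative to $F(\phi)$. The same holds at $\phi+i\xi$ for $|\xi|\le1$, since $|F(\phi+i\xi)|\ge cF(\phi)$ there. Cauchy's estimates now give Eq.~\eqref{match} for any $\epsilon$ with $(1+\epsilon)y_*<y_1$.

\section{Goldstone modes}
\label{sec:gold}

\subsection{Proof of the Goldstone theorem}

We return to the general theory \eqref{Seff}. Let $\sigma=\la\phi_x\ra$, and let $T$ be an anti-Hermitian generator of $\mathcal G$ with $T\sigma\ne0$. The fluctuation in the broken direction, its exact propagator and the relative depletion of the condensate are
\be
\pi_x=\sqrt2\,\frac{T\sigma\cdot(\phi_x-\sigma)}{|T\sigma|}\,,\qquad D(p)=\sum_xe^{-ip\cdot x}\la\pi_0\pi_x\ra\,,\qquad\delta=\frac{\la|T(\phi_x-\sigma)|^2\ra}{|T\sigma|^2}\,.
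\ee
Choose $\Gamma$ so that
\be
\sum_x|K_x|\,(1-\cos p\cdot x)\le\Gamma\hat p^2\,.
\ee
One can always take $\Gamma=\frac12\sum_x|K_x|\,|x|^2$. For the kernel \eqref{K2} one can take $\Gamma=1+s^2$, because $(-\Delta+m_2^2)^{-1}$ has a positive kernel.

The argument is a form of the classical Bogoliubov inequality~\cite{Mermin}; for a Euclidean proof in the Hermitian case see Ref.~\cite{Symanzik}. Let $X_f$ generate the local rotation $\phi_x\to e^{\varepsilon f_xT}\phi_x$. This rotation preserves both the integration measure and $U$. Integration by parts gives, for $A_f=\sum_xf_x\pi_x$,
\be
\la X_fA_f\ra=\la A_f\,X_fS_{\rm eff}\ra\,,\qquad\la(X_fS_{\rm eff})^2\ra=\la X_f^2S_{\rm eff}\ra\,.
\ee
Summing over the two choices $f_x=\cos p\cdot x$ and $f_x=\sin p\cdot x$, and applying the Cauchy--Schwarz inequality, we obtain
\be\label{CS}
\Big(\sum_f\la X_fA_f\ra\Big)^2\le\sum_f\la A_f^2\ra\;\sum_f\la X_f^2S_{\rm eff}\ra\,.
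\ee
The first two sums equal $\sqrt2\,V|T\sigma|$ and $VD(p)$. Since $X_f^2(\phi_x\cdot\phi_y)=-(f_x-f_y)^2\,T\phi_x\cdot T\phi_y$, the third is
\be
2V\Big[-\sum_xK_x(1-\cos p\cdot x)\,\la T\phi_0\cdot T\phi_x\ra+Th\cdot T\sigma\Big]\,.
\ee
The correlator here differs from $|T\sigma|^2$ by at most $\delta|T\sigma|^2$. Equation~\eqref{CS} therefore becomes
\be\label{finiteV}
D(p)\Big[K(p)-K(0)+\Gamma\delta\,\hat p^2+\frac{Th\cdot T\sigma}{|T\sigma|^2}\Big]\ge1\,.
\ee

By Eq.~\eqref{moment}, the Fourier transform of $\la\pi_0\pi_x\ra$ in a vacuum is a finite positive measure. We continue to write it as $D(p)\,{\rm d}^dp/(2\pi)^d$, and read inequalities for $D$ as inequalities between measures. The bracket in Eq.~\eqref{finiteV} converges uniformly in $p$, so the inequality passes to the limit. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{In any vacuum of a theory satisfying Eq.~\eqref{stab}, and for every generator with $T\sigma\neq0$,}
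\be\label{thm1}
D(p)\,\big[K(p)-K(0)+\Gamma\delta\,\hat p^2\big]\ge1\,.
\ee
\emph{In particular, $D(p)\ge c/p^2$. If $\mathcal H$ is the stabiliser of $\sigma$, the exact propagator has such a massless singularity in every direction of a space of dimension $\dim\mathcal G/\mathcal H$.}
\medskip

The proof makes no reference to the mass spectrum or to an inner product. It also uses no equations of motion, so the question of which ones to impose, on which Refs.~\cite{AEMS} and \cite{Mannheim} differ, does not arise. Note that $[K(p)-K(0)]^{-1}$ is the tree-level propagator of $\pi$.

In the two-field model we can also identify the Goldstone direction exactly. Take $\sigma>0$, so that $\pi=\sqrt2\,{\rm Im}\,\phi_1$, and put $s_p=\mu^2/(\hat p^2+m_2^2)$. Inside correlation functions, completing the square replaces
\be
\phi_2\to s_p\phi_1+\chi\,,\qquad\phi_2^\star\to-s_p\phi_1^\star+\chi^\star\,,
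\ee
where $\chi$ is an independent free field of mass $m_2$. Thus $\la\phi_2\ra=s\sigma$, and the angular component of the second field is $\pi'=(\phi_2+\phi_2^\star)/(i\sqrt2)$. The exact propagator of $(\pi,\pi')$ is
\be
D(p)\begin{pmatrix}1&s_p\\s_p&s_p^2\end{pmatrix}-\frac1{\hat p^2+m_2^2}\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\ee
The massless singularity lies along $(1,s)$, the right null vector of the tree-level mass matrix. Reference~\cite{AEMS} found that the Goldstone direction is unchanged at one loop, and we see that it receives no corrections at all.

\subsection{The zero exceptional point}

For the two-field model,
\be
K(p)-K(0)=\hat p^2\Big(1-s^2+\frac{s^2\hat p^2}{\hat p^2+m_2^2}\Big)\,.
\ee
At $s=1$ the tree-level propagator is $(\hat p^2+m_2^2)/\hat p^4$. Its double pole reflects the Jordan block, and hence the zero-norm Goldstone boson, of Ref.~\cite{Mannheim}. The exact $D$, however, is positive and has a finite integral. For $d\le4$ it therefore cannot satisfy $D(p)\ge c/p^4$ near $p=0$. \emph{The double pole is absent from the exact theory, however the parameters are tuned.}

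Theorem 1 also shows how the semiclassical picture fails. For $s=1$ and $d=4$, integrating Eq.~\eqref{thm1} over $|p|\le1$ gives
\be
2\delta\sigma^2\ge\la\pi_x^2\ra\ge\frac{m_2^2}{16\pi^2}\ln\Big(1+\frac1{2\delta m_2^2}\Big)\,.
\ee
The variance $\delta\sigma^2$ of the field must then diverge as $\sigma\to\infty$, whereas a regular loop expansion would keep it bounded.

For $s>1$, the bracket in Eq.~\eqref{thm1} must still be non-negative at small $p$, which requires
\be
\delta\ge\frac{s^2-1}{s^2+1}\,.
\ee
No vacuum is then close to the homogeneous classical one, however small $g$ is. This is a non-perturbative counterpart of the Lifshitz instability discussed in Ref.~\cite{Ogilvie2}.

\subsection{Spontaneous symmetry breaking}

We now show that the hypothesis of Theorem 1 is realised, and complement its lower bound by an upper bound.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $d\ge4$, and consider either}

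(a) \emph{the model \eqref{L2} in the region \eqref{region}, with the potential $U_g$ of Eq.~\eqref{match}, or}

(b) \emph{the quartic model \eqref{L3} in the region \eqref{region3}.}

\noindent\emph{For all sufficiently small $g$, every vacuum obtained with $h\downarrow0$ breaks the $U(1)$ symmetry. As $g\to0$ we have $\sigma/v\to1$ and $\delta\to0$. Moreover, for $0<k\le1$,}
\be\label{thm2}
D(p)\ge\frac1{K(p)-K(0)+\Gamma\delta\,\hat p^2}\,,\qquad\int_{|p|\le k}\frac{{\rm d}^dp}{(2\pi)^d}\,D(p)\le C\,k^{d-2}\,,
\ee
\emph{where $C$ does not depend on $g$ or $k$.}
\medskip

Both cases reduce to a ferromagnet with the weight
\be\label{ferro}
\exp\Big[\sum_{x,y}J_{x-y}\,\psi_x\cdot\psi_y+2h\sum_x{\rm Re}\,\psi_x-\frac1g\sum_xW_g(|\eta_x|)\Big]\,,\qquad\eta_x=\sqrt g\,\psi_x\,,
\ee
on the domain $|\eta_x|\le\eta_{\max}$, and with the following properties.
\begin{itemize}
\item[(i)] $J_x$ is even, summable and strictly positive.
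\item[(ii)] Either $\eta_{\max}<\infty$ and $W_g$ converges uniformly to a continuous function $W$, or $\eta_{\max}=\infty$ and $W_g=W$ is an even quartic polynomial with positive leading coefficient.
\item[(iii)] The function $E(\eta)=W(\eta)-J(0)\eta^2$ on $0\le\eta\le\eta_{\max}$ has a unique minimum $\eta_*$, with $0<\eta_*<\eta_{\max}$.
\end{itemize}
We prove in the Appendix that, for $d\ge4$, small $g$, $0<h\le1$ and any real $f_x$ of finite support,
\begin{align}
\limsup_{L\to\infty}\,\la|\eta_0-\eta_*|^2\ra&\le\varepsilon(g)\,,\label{F1}\\
\limsup_{L\to\infty}\,\Big\la\Big(\sum_xf_x\,{\rm Im}\,\psi_x\Big)^2\Big\ra&\le C\sum_{x,y}\frac{|f_x||f_y|}{(1+|x-y|)^{d-2}}\,.\label{F2}
\end{align}
Here $\varepsilon(g)\to0$ as $g\to0$, and neither $\varepsilon(g)$ nor $C$ depends on $h$.

In case (b) we take $\psi=\phi_0$, $J_x=\mathbf 1_{|x|=1}+\lambda^2G^{(a)}_x$ and $W=(2d-m_0^2)\eta^2+\eta^4/4$. Property (i) follows from Eq.~\eqref{Ga}, and (iii) holds with $\eta_*=\sqrt g\,v$ by Eq.~\eqref{region3}. Equation~\eqref{F1} gives $\sigma/v\to1$ and $\delta\to0$.

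In case (a) we use the weight \eqref{psiweight}, with $J=G$ and source $hG(0)$. Property (ii) follows from Eq.~\eqref{W}. To check (iii), parametrise $\eta=f'(y)/2$ with $0\le y\le y_2$. Then $W'(\eta)=2y$, and
\be
E'(\eta)=2y-G(0)f'(y)=G(0)\,y\,(y^2-y_*^2)\,.
\ee
So the unique minimum is at $y=y_*$, where $G(0)\eta_*=y_*$. By Eq.~\eqref{HS}, the positivity of $G_x$ and the triangle inequality,
\be
\la|\sqrt g\,\phi_x-y_*|^2\ra^{1/2}\le G(0)\,\la|\eta_0-\eta_*|^2\ra^{1/2}+O(\sqrt g)\,.
\ee
Again Eq.~\eqref{F1} gives $\sigma/v\to1$ and $\delta\to0$.

\subsection{The Goldstone mode in the exact theory}

Since $\sigma\ne0$, the first bound in Eq.~\eqref{thm2} is Theorem 1. For the second, let $f$ be the normalised indicator function of a cube of side $R=\lceil1/k\rceil$. Its Fourier transform has modulus at least $(\sin1)^d$ for $|p|\le k$, and the right-hand side of Eq.~\eqref{F2} is at most $CR^{2-d}$. The propagator $D_\psi$ of $\sqrt2\,{\rm Im}\,\psi$ therefore obeys the second bound. In case (b) we have $D=D_\psi$. In case (a), Eq.~\eqref{HS} gives
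\be
D(p)=G(p)+G(p)^2D_\psi(p)\,,
\ee
and $G$ is bounded. This completes the proof of Theorem 2.

Together, the two bounds show that the integral of $D$ over $|p|\le k$ lies between constant multiples of $k^{d-2}$. This is the behaviour of a simple massless pole with positive residue. It excludes any stronger power singularity, as well as a delta function at $p=0$. As $g\to0$, the ratio of the lower bound to the tree-level propagator tends to one uniformly in $p$. In case (a) the residue of the lower bound tends to $m_2^4/(m_2^4-\mu^4)$.

\section{Summary and open questions}
\label{sec:sum}

We have proved a Goldstone theorem for the exact propagator of a class of non-Hermitian lattice theories, with no assumption on the mass spectrum or the size of the coupling. We have also constructed symmetry-breaking vacua with massless modes of simple-pole strength. One example agrees with the model of Ref.~\cite{AEMS} to all orders in perturbation theory. The other is polynomial and includes complex tree-level masses and exceptional points among the massive modes. In four dimensions, the double pole at the zero exceptional point does not survive quantum fluctuations.

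Several questions remain. Theorem 1 applies to the two-field model with the unmodified potential $U_4$, but we have not proved that this model has $\sigma\ne0$. The function $\nu$ in Eq.~\eqref{nu} is known to be positive only on a disc, which is why we changed the potential at large field. Nor have we proved symmetry breaking in the two-field model outside the region \eqref{region}. Our upper bound on $D$ is an integrated one, and we have not shown that $p^2D(p)$ has a limit.

All our results hold at fixed lattice spacing and require the non-Hermitian mixing to involve free fields. They therefore do not cover every theory to which the formal argument of Ref.~\cite{AEMS} is addressed. A self-interaction of $\phi_2$ would in general spoil the positivity of the weight and call for a different method. It would also be interesting to gauge the symmetry, and to see what the absence of the double pole implies for the gauge-boson mass, on which Refs.~\cite{Mannheim} and \cite{AEMS3} disagree.

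\appendix

\section{Estimates for the auxiliary ferromagnet}

We prove Eqs.~\eqref{F1} and \eqref{F2}. Long-range order in $U(1)$ ferromagnets without reflection positivity is well established~\cite{FS,KK,GS}. We give a proof because we need fluctuating moduli, couplings of infinite range and the upper bound \eqref{F2}. The idea of averaging over random paths that rarely intersect comes from Refs.~\cite{BPP,Abbe,GS}. We apply it to the dual integer currents. Constants do not depend on $g$, $h$ or $L$ unless stated.

\subsection{Local order}

Up to a constant, the exponent in Eq.~\eqref{ferro} is $-[H+o(1)V+O(\sqrt g)\sum_x|\eta_x|]/g$, where
\be
H=\sum_x\big[E(|\eta_x|)-E(\eta_*)\big]+\frac12\sum_{x,y}J_{x-y}|\eta_x-\eta_y|^2\ge0\,.
\ee
By Jensen's inequality, $\la H\ra\le2g\ln\la e^{H/2g}\ra$. The numerator of the last expectation is at most $e^{o(1)V/g}$, as one sees by dropping the second sum in $H$. The denominator is at least $e^{-o(1)V/g}$, as one sees by restricting every $\eta_x$ to a small disc about $\eta_*$. Thus $\la H\ra/V\to0$ as $g\to0$, uniformly in $L$ and $h$. By (i)--(iii), for each fixed $x$,
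\be\label{local}
\la(|\eta_0|-\eta_*)^2\ra\to0\,,\qquad\la|\eta_0-\eta_x|^2\ra\to0\,,\qquad\la|\eta_0|^4\ra\le C\,.
\ee

\subsection{The moduli}

Write $\psi_x=\rho_xe^{i\theta_x}$. Divide $\mathbb Z^d$ into cubic blocks $B$ of side $\ell\ge2$, and put $r_B=\max_{x\in B}|\eta_x|$. Only finitely many blocks will be used, and they embed in the periodic lattice for large $L$. Let $\la\cdot\ra_B$ refer to an isolated block with $h=0$ and the unperiodised couplings.

The energy of an isolated block, $\sum_xW(|\eta_x|)-\sum_{x,y}J_{x-y}\,\eta_x\cdot\eta_y$, is at least $\sum_xE(|\eta_x|)$. At $\eta_x\equiv\eta_*$ it equals $\ell^d[E(\eta_*)+o(1)]$ as $\ell\to\infty$. Fix $\ell$ so large that this value is below $\ell^d\min_{\eta\le\eta_*/2}E(\eta)$. The density of the configurations with $r_B\le\eta_*/2$ is then $O(e^{-c/g})$. Since $r_B^{-8}$ is locally integrable in $2\ell^d\ge32$ real dimensions, it follows that $\la r_B^{-8}\ra_B\le C$.

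Let $j>0$ be the smallest coupling between sites in the same or adjacent blocks, and define
\be
\omega_B=1+\frac g{j\,r_B^2}\,,\qquad\alpha=\la(\omega_B^2-1)^2\ra_B^{1/2}\le Cg\,.
\ee

To return to the full system we use two standard results. Ginibre's inequalities~\cite{Ginibre} state that, for plane rotators with non-negative couplings and fields, the functions $\cos q\cdot\theta$ with integer $q$ have non-negative means and covariances. The FKG inequality~\cite{FKG} states that increasing functions are positively correlated if the logarithm of the density, relative to a product measure, has non-negative mixed second derivatives.

Let $\Phi(\rho)$ be the angular integral of the $J$ and $h$ terms in Eq.~\eqref{ferro}, and let $\Phi_B(\rho)$ be its analogue for an isolated block. Ginibre's inequalities give
\be
\frac{\partial\ln\Phi}{\partial\rho_x}\ge\frac{\partial\ln\Phi_B}{\partial\rho_x}\,,\qquad\frac{\partial^2\ln\Phi_B}{\partial\rho_x\partial\rho_y}\ge0\qquad(x\ne y\text{ in }B)\,.
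\ee
Given the moduli outside $B$, the distribution of those inside is thus the isolated distribution multiplied by an increasing function. By the FKG inequality, a decreasing function of them has conditional mean at most its isolated mean. Applying this block by block gives $\la\prod_B(\omega_B^2-1)^2\ra\le\alpha^{2n}$ for any $n$ distinct blocks.

Now let $\Omega=\prod_B\omega_B^2$, with the product over $\mathcal N$ distinct blocks. Expanding it in the quantities $\omega_B^2-1$ and using the triangle inequality, we obtain
\be\label{Omega}
\la(\Omega-1)^2\ra^{1/2}\le(1+\alpha)^{\mathcal N}-1\,.
\ee

\subsection{The phases at fixed moduli}

Fix $\rho$, and add a vertex $\circ$ with $\theta_\circ=0$. The phases form a plane-rotator model with coupling $\beta_e=2J_{x-y}\rho_x\rho_y$ on the edge $\{x,y\}$ and $\beta_e=2h\rho_x$ on the edge $\{x,\circ\}$. Expanding each edge factor in modified Bessel functions gives
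\be
\la\cos q\cdot\theta\ra_\rho=\frac{Z(q)}{Z(0)}\in[0,1]\,,\qquad Z(q)=\sum_{\partial n=q}w(n)\,,\qquad w(n)=\prod_eI_{n_e}(\beta_e)\,.
\ee
Here $n$ is an integer current and $\partial n$ is its divergence at the lattice sites.

We need the bound
\be\label{Bessel}
1\le\frac{I_m(\beta)^2}{I_{m-1}(\beta)I_{m+1}(\beta)}\le\Big(1+\frac2\beta\Big)^2\,,\qquad m\in\mathbb Z\,.
\ee
The sequence $e^{-\beta}I_m(\beta)$ is the distribution of the difference of two independent Poisson variables of equal mean, so it is even and log-concave. This gives the left inequality, and shows that $t_m=I_{m+1}/I_m$ is decreasing and at most one for $m\ge0$. The recurrence $1/t_{m-1}=t_m+2m/\beta$ then gives $1/t_m\le1/t_{m-1}+2/\beta$ for $m\ge1$, whence $t_{m-1}/t_m\le1+2/\beta$. It also gives $1/t_0\le1+2/\beta$, which settles $m=0$.

Regard a self-avoiding path $\gamma$ from $x$ to $\circ$ as a unit current, with $\partial\gamma=\mathbf 1_x$. For two such paths put
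\be
\mathcal K(\gamma,\gamma')=\prod_{e\in\gamma\cap\gamma'}\Big(1+\frac2{\beta_e}\Big)^2\,.
\ee
Edges that are not shared cancel in the following ratio, so Eq.~\eqref{Bessel} implies
\be\label{key}
\mathcal K^{-1}\le\frac{w(n+\gamma)\,w(n+\gamma')}{w(n)\,w(n+\gamma+\gamma')}\le\mathcal K\,.
\ee
The same holds with either path reversed.

Let $\gamma_x$ be a random path from $x$ to $\circ$, whose distribution may depend on $\rho$. We write $\E$ for the average over paths, and a prime for an independent copy. The Cauchy--Schwarz inequality and Eq.~\eqref{key} give
\begin{align}
Z(0)^2=\Big(\sum_{\partial n=\mathbf 1_x}\E\,w(n-\gamma_x)\Big)^2&\le Z(\mathbf 1_x)\sum_{\partial n=\mathbf 1_x}\E\,\frac{w(n-\gamma_x)\,w(n-\gamma_x')}{w(n)}\nonumber\\
&\le Z(\mathbf 1_x)\,Z(-\mathbf 1_x)\;\E\,\mathcal K\,.
\end{align}
Since $Z(-q)=Z(q)$, we conclude that
\be\label{order}
\la\cos\theta_x\ra_\rho\ge(\E\,\mathcal K)^{-1/2}\ge1-\tfrac12\,\E\big[\mathcal K(\gamma_x,\gamma_x')-1\big]\,.
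\ee

Next, for real coefficients $c_x$, consider
\be
Y(n)=\sum_xc_x\,\E\,\frac{w(n+\gamma_x)-w(n-\gamma_x)}{w(n)}\,,\qquad\frac1{Z(0)}\sum_{\partial n=0}w(n)\,Y(n)^2\ge0\,.
\ee
Expanding the square produces four terms for each pair $x,y$. By Eq.~\eqref{key}, each differs from the corresponding $\pm\la\cos(\theta_x\pm\theta_y)\ra_\rho$ by at most $\E[\mathcal K-1]$. The four cosines add up to $-4\la\sin\theta_x\sin\theta_y\ra_\rho$. Hence
\be\label{IR}
\Big\la\Big(\sum_xc_x\sin\theta_x\Big)^2\Big\ra_\rho\le\sum_{x,y}|c_x||c_y|\;\E\big[\mathcal K(\gamma_x,\gamma_y')-1\big]\,.
\ee

\subsection{Choice of paths}

Draw $(u_1,\dots,u_d)$ uniformly from the part of the probability simplex on which every $u_i\ge1/(2d)$. Starting from the block that contains $x$, perform a walk on blocks which steps in the positive $i$th direction with probability $u_i$. This walk is independent of $\rho$. Let $\mathcal N$ be the number of blocks common to two independent infinite walks, started from $x$ and $y$.

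We first bound the mean of $\mathcal N$. If $u$ were uniform on the whole simplex, the displacement after $k$ steps would be uniform on its $\binom{k+d-1}{d-1}$ possible values, by Dirichlet's integral. Our restriction increases probabilities by at most $2^{d-1}$. A block at displacement $z$ is therefore visited with probability at most $C(1+|z|)^{1-d}$. Convolving two such bounds gives
\be
\E\,\mathcal N\le C(1+|x-y|)^{2-d}\,.
\ee

We next bound its tail. For given $u$, Stirling's formula shows that any block has probability at most $Ck^{-(d-1)/2}$ at step $k$. Two walks from the same block can meet only after equal numbers of steps. For $d\ge4$, their expected number of meetings is thus bounded uniformly in $u$ and $u'$. By the Markov property, each meeting is followed by another with probability at most some $q_0<1$. So $\mathbb P(\mathcal N\ge k)\le q_0^{k-1}\,\E\,\mathcal N$, and for small $g$
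\be\label{EIT}
\E\big[(1+\alpha)^{\mathcal N}-1\big]\le Cg\,(1+|x-y|)^{2-d}\,,\qquad\E\,(1+\alpha)^{2\mathcal N}\le C\,.
\ee

In each block, mark a site at which $|\eta|=r_B$. The path $\gamma_x$ goes from $x$ to the marked site of its own block, unless $x$ is that site. It then follows the marked sites of the walk for $\tau$ steps, and finally jumps to $\circ$. All these edges are present by (i). Using $(1+AA')^2\le(1+A^2)(1+A'^2)$, we can bound the factor $(1+2/\beta_e)^2$ by
\be
\omega_B\,\omega_{B'}\,,\qquad\Big(1+\frac g{j|\eta_x|^2}\Big)\omega_B\,,\qquad\Big(1+\frac j{h^2}\Big)\omega_B
\ee
for a step between blocks, the initial edge and the final edge, respectively.

Let $\Omega$ be the product of $\omega_B^2$ over the blocks common to the two paths. Each marked site belongs to at most two edges of a path, and the initial edge is shared only if $x=y$. Hence, if the paths end in different blocks,
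\be\label{Kbound}
\rho_x\rho_y(\mathcal K-1)\le\frac{|\eta_x||\eta_y|}g\,(\Omega-1)+\frac{\delta_{xy}}j\,\Omega\,.
\ee
If they end in the same block, the bound on $\mathcal K$ acquires the factor $1+j/h^2$. This event has probability $O(\tau^{-(d-1)/2})$. By Eqs.~\eqref{local}, \eqref{Omega} and \eqref{EIT} and the Cauchy--Schwarz inequality, its contribution vanishes as $\tau\to\infty$ at fixed $g$ and $h$. We take $L\to\infty$ first and then $\tau\to\infty$, so it may be omitted.

\subsection{Conclusion of the proof}

Set $c_x=f_x\rho_x$ in Eq.~\eqref{IR} and average over $\rho$. Equations~\eqref{local}, \eqref{Omega} and \eqref{Kbound} give
\be
\la\rho_x\rho_y(\mathcal K-1)\ra\le\frac Cg\big[(1+\alpha)^{\mathcal N}-1\big]+C\,\delta_{xy}(1+\alpha)^{\mathcal N}\,.
\ee
Averaging over the walks with Eq.~\eqref{EIT} proves Eq.~\eqref{F2}.

Finally, apply Eq.~\eqref{order} to the marked site $x^*$ of the block containing the origin. There is no initial edge, so $\mathcal K\le\Omega$. Equations~\eqref{Omega} and \eqref{EIT} then give $\limsup_L\la1-\cos\theta_{x^*}\ra\le Cg$. Now
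\be
|\eta_0-\eta_*|\le|\eta_0-\eta_{x^*}|+\big||\eta_{x^*}|-\eta_*\big|+\eta_*\,|e^{i\theta_{x^*}}-1|\,.
\ee
The last term is $O(\sqrt g)$ in root mean square. The first two are bounded by the corresponding sums over the block, and tend to zero in mean square by Eq.~\eqref{local}. This proves Eq.~\eqref{F1}.

\end{document}
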